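\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\bu}{\mathbf u}
\newcommand{\bi}{\mathbf i}
\newcommand{\bx}{\mathbf x}
\newcommand{\bff}{\mathbf f}
\newcommand{\exc}{\mathrm{exc}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[An explicit defect gap for $n+1$ components]{A truncated second main theorem and an explicit defect gap for $n+1$ components}
\author{Claude}
\date{Autonomous unpublished manuscript}
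\thanks{2020 {\it Mathematics Subject Classification}: Primary 32H30; Secondary 30D35, 32Q45}

\begin{abstract}
We prove a second main theorem with truncation level one for $n+1$ transversal moving hypersurfaces of $\PP^n$ of maximal degree $d\ge2$. Outside an explicit hypersurface, the truncated defects of an entire curve add up to at most $n+1-d^{-60n^3}$. For fixed targets we also remove the transversality assumption and find the smallest possible exceptional set. For three transversal plane curves, not all lines, we bound the sum of the ordinary defects by $3-5/61$, whatever the degrees.
\end{abstract}

\maketitle

\section{Motivations}

Let $D_0,\dots,D_n$ be hypersurfaces of $\PP^n(\CC)$ in general position, and let $f:\CC\to\PP^n(\CC)$ be algebraically nondegenerate. The defect relation of Ru \cite{Ru04} gives only the trivial bound $\sum\delta_f(D_i)\le n+1$ here, and for hyperplanes this bound is attained. If the $D_i$ are transversal and not all hyperplanes, Noguchi, Winkelmann and Yamanoi \cite{NWY07} proved that $f$ meets $\bigcup D_i$. Chen, Huynh, Sun and Xie \cite{CHSX} showed that the trivial bound is then never attained. Ru and Wang extended this as follows.

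\begin{tha}[\cite{RW1}]
Let $D_0,\dots,D_n$ be irreducible moving hypersurfaces of total degree at least $n+2$ which are transversal at some point of $\CC$. There is an effectively computable form $B\neq0$ such that $\sum\delta_f(D_i)<n+1$ whenever $f$ is nonconstant, the coefficients of the $D_i$ are small with respect to $f$, and $B(f)\not\equiv0$. If $n=2$, the same holds for the truncated defects $\delta_f^{(1)}$.
\end{tha}

This statement allows the sum of the defects to come arbitrarily close to $n+1$. One would like a gap independent of $f$, or better an inequality
\begin{equation}\label{goal}
T_f(r)\le_{\exc}C\sum_iN^{(1)}_f(D_i,r)+o(T_f(r)).
\end{equation}

Several later works go in this direction. For fixed targets, Ru and Wang \cite{RW2,RW3} treat curves that are highly ramified over the $D_i$. They also treat covers of toric varieties whose branch divisor is in general position with the boundary. The multiplicity required in \cite{RW2} for $\PP^n$ is effectively computable. Cadorel, Deng and Yamanoi \cite{CDY} prove the Green--Griffiths--Lang conjecture in maximal quasi-Albanese dimension. Explicit constants in \eqref{goal} are known for generic hypersurfaces of large degree \cite{HVX,BD}, and in the plane by the following result of Hou, Huynh, Merker and Xie.

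\begin{thb}[\cite{HHMX}]
For three generic conics in $\PP^2$ and algebraically nondegenerate $f$, inequality \eqref{goal} holds with $C=5$. In particular $\sum\delta_f(D_i)\le3-1/10$.
\end{thb}

They also give explicit constants for three transversal curves of degrees at least $2$ and total degree at least $7$. Configurations containing a line are not covered.

In this paper we prove \eqref{goal} for all $n\ge2$, for all the configurations of Theorem A, and for moving targets. The constant is explicit and, for fixed $n$, polynomial in the degrees. For fixed targets we then determine exactly where \eqref{goal} can fail. In the plane we obtain a defect gap that does not depend on the degrees.

The main step is an $abc$ inequality on tori in which the boundary enters linearly. Its use along the ramification divisor goes back to \cite{NWY07} and to Corvaja and Zannier \cite{CZ}. From the GCD method we keep three ideas: the coprimality of a polynomial and its derivative along the curve \cite{GSW}, the dimension count for a coprime pair \cite{Lev,LW}, and the induction on multiplicative relations \cite{GNSW}. We do not use the GCD theorem itself, since its moving version has no suitable truncation level. Instead, as in \cite{Yam,NWY08}, we construct a function that vanishes to high order at the multiple zeros. The new point is Lemma~\ref{osc}, which lets a single such function handle all multiplicities at once, at a cost that does not depend on the moving coefficients.

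\section{Statement of the results}

We use the notation of \cite{RW1}. Thus $\cM$ is the field of meromorphic functions on $\CC$, and $K_f=\{a\in\cM:T_a(r)=o(T_f(r))\}$. The sign $\le_{\exc}$ allows an exceptional set of $r$ of finite measure.

Let $\bu=(u_1,\dots,u_n)\in(\cM^*)^n$, which we identify with the curve $[1:u_1:\dots:u_n]$. Let $S$ be the set of zeros and poles of the $u_i$, and let $N_S(r)$ be its counting function, without multiplicities. For a polynomial $G=\sum a_{\bi}\bx^{\bi}$, let $T_{G,\bu}(r)$ be the characteristic function of the curve with homogeneous coordinates $(\bu^{\bi})_{a_{\bi}\ne0}$.

\begin{theorem}\label{abc}
Let $K$ be a subfield of $\cM$. Let $G\in K[x_1,\dots,x_n]$ be nonconstant, squarefree, and of degree at most $b$ in each variable. Let $s\ge2$ be an integer and put $L=2^nn^2sb$. There is an explicit nonzero $H\in K[x_1,\dots,x_n]$, divisible by $G$ and of degree at most $L^{5n^2}$, such that
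\[
\Big(1-\frac1s\Big)T_{G,\bu}(r)\le_{\exc}N^{(1)}_{G(\bu)}(0,r)+L^{6n^2}N_S(r)+o(T_{\bu}(r))
\]
for every nonconstant $\bu\in(\cM^*)^n$ with $K\subset K_{\bu}$ and $H(\bu)\not\equiv0$.
\end{theorem}

There is no assumption of general position, and none on the zeros and poles of $\bu$. If their untruncated counting functions are $o(T_{\bu})$, we recover \cite[Theorem 1]{RW1}. Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge2$ and let $K$ be a subfield of $\cM$. Let $F_0,\dots,F_n\in K[x_0,\dots,x_n]$ be forms of degrees $d_i\ge1$, with $d=\max d_i\ge2$, and let $D_i=[F_i=0]$. Suppose that at some $z_0\in\CC$ all coefficients are holomorphic, the specialized forms have no common zero in $\PP^n(\CC)$, and any $n$ of them have independent differentials at each of their common zeros. Put
\[
C=d^{\,60n^3}.
\]
There is an explicit nonzero form $B\in K[x_0,\dots,x_n]$ of degree at most $C$ such that
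\begin{equation}\label{smt}
T_{\bff}(r)\le_{\exc}C\sum_{i=0}^n\frac1{d_i}N^{(1)}_{\bff}(D_i,r)+o(T_{\bff}(r))
\end{equation}
for every nonconstant holomorphic $\bff:\CC\to\PP^n$ with $K\subset K_{\bff}$ and $B(\bff)\not\equiv0$. In particular,
\[
\sum_{i=0}^n\delta_{\bff}(D_i)\le\sum_{i=0}^n\delta^{(1)}_{\bff}(D_i)\le n+1-\frac1C.
\]
\end{theorem}

It follows that $B(\bff)\equiv0$ if all zeros of all $F_i(\bff)$ have multiplicity greater than $(n+1)C$. This is the orbifold theorem of \cite{RW2} for $n+1$ components, with moving targets and an explicit multiplicity.

For fixed targets, and with an unspecified constant, we can say more.

\begin{theorem}\label{general}
Let $X$ be a complex projective variety, $D$ an effective Cartier divisor on $X$, and $\pi:X\setminus D\to\Gm^k$ a morphism. Fix an ample divisor to define $T_f$.
\begin{enumerate}
\item[(a)] Suppose that $\pi$ is generically finite onto its image and that $X\setminus D$ is of log general type. Then there are a constant $C$ and a Zariski closed set $Z\subsetneq X$ such that
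\begin{equation}\label{smtgen}
T_f(r)\le_{\exc}C\,N_f^{(1)}(D,r)+o(T_f(r))
\end{equation}
for every nonconstant holomorphic $f:\CC\to X$ with $f(\CC)\not\subset D\cup Z$.
\item[(b)] Suppose that $\pi$ is finite. Let $Z_0$ be the Zariski closure of the union of the images of all nonconstant morphisms $\Gm\to X\setminus D$. Then \eqref{smtgen} holds, with one constant $C$, for all nonconstant $f$ with $f(\CC)\not\subset D\cup Z_0$.
\end{enumerate}
\end{theorem}

Part (b) applies to any $n+1$ hypersurfaces of $\PP^n$ without a common point, however singular or tangent. No smaller closed set can replace $Z_0$, because a morphism $\phi:\Gm\to X\setminus D$ gives the curve $\phi(e^z)$, which omits $D$.

The last result has constants independent of the degrees. For a simple normal crossing divisor $D$ on $\PP^n$, let $X_1$ be the bundle of lines in $T_{\PP^n}(-\log D)$. Let $f_{[1]}:\CC\to X_1$ be the lift of $f$ given by its derivative.

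\begin{theorem}\label{uniform}
Let $n\ge2$, and let $D_0,\dots,D_n\subset\PP^n(\CC)$ be smooth hypersurfaces, not all hyperplanes, whose sum $D$ has simple normal crossings. Let $f:\CC\to\PP^n$ be algebraically nondegenerate.
\begin{enumerate}
\item[(a)] If $n=2$, then $\sum\delta_f(D_i)\le3-\frac5{61}$. For three conics, $\sum\delta_f(D_i)\le3-\frac9{38}$.
\item[(b)] If $f_{[1]}$ has Zariski dense image, then $\sum\delta_f(D_i)\le n+1-\frac1{2n(2n+5)}$.
\end{enumerate}
\end{theorem}

For conics, (a) needs no genericity and more than doubles the gap in Theorem B. It concerns ordinary defects, so it does not contain the truncated inequality of Theorem B. We have not been able to remove the density assumption in (b) for $n\ge3$. None of our constants is claimed to be sharp; Griffiths' conjecture predicts $\sum d_i\delta_f(D_i)\le n+1$.

\section{Some preliminaries}

\subsection{Heights of differential polynomials}
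For meromorphic functions $g_0,\dots,g_k$, not all zero, let $h(g_0,\dots,g_k)$ be the characteristic function of the curve $[g_0:\dots:g_k]$. With the usual convention at $z=0$, it equals
\begin{equation}\label{height}
\int_0^{2\pi}\log\max_i|g_i(re^{\sqrt{-1}\theta})|\frac{d\theta}{2\pi}-\sum_{|z|<r}\big(\min_i\ord_zg_i\big)\log\frac r{|z|}+O(1).
\end{equation}
Up to $O(1)$, omitting coordinates does not increase $h$. In particular $T_{g_i/g_j}\le h(g_0,\dots,g_k)+O(1)$. If $g_0=1$, then \eqref{height} also gives
\begin{equation}\label{linear}
h\Big(1,\big(\textstyle\sum_ia_{li}g_i\big)_l\Big)\le h\big(1,(a_{li})_{l,i}\big)+h(g_0,\dots,g_k)+O(1).
\end{equation}

Fix a nonconstant $\bu\in(\cM^*)^n$. We write $\varphi\preceq\psi$ for $\varphi(r)\le_{\exc}\psi(r)+o(T_{\bu}(r))$. By the lemma on the logarithmic derivative, $m(r,g^{(j)}/g)\preceq0$ whenever $g\neq0$ and $T_g\le_{\exc}O(T_{\bu})$. (If $\bu$ is rational, so is $g$, and the left side is bounded.) Hence the field $\widetilde K=\{a\in\cM:T_a\preceq0\}$, which contains $K_{\bu}$, is closed under differentiation.

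Let $\lambda_1,\dots,\lambda_\rho\in\ZZ^n$ and $A\ge1$. Put
\begin{equation}\label{Theta}
\Pi=\ZZ^n\cap\sum_{i=1}^\rho[-A,A]\lambda_i,\qquad
\Theta=N_S+2A\sum_{i=1}^\rho T_{\bu^{\lambda_i}}.
\end{equation}
Give $\bu^\lambda$ the weight $1$ for $\lambda\in\Pi$, and give $(u_i'/u_i)^{(j)}$ the weight $j+1$. Let $\cA_w$ be the $\widetilde K$-span of the products of these functions of total weight at most $w$, including the empty product. Clearly
\begin{equation}\label{weights}
\cA_w\cA_{w'}\subset\cA_{w+w'},\qquad(\bu^{\mathbf m}\cA_w)'\subset\bu^{\mathbf m}\cA_{w+1}\quad(\mathbf m\in\ZZ^n).
\end{equation}

\begin{lemma}\label{calc}
\textup{(i)} If $a_1,\dots,a_k\in\cA_w$, then $h(1,a_1,\dots,a_k)\preceq w\Theta$. The poles of the $a_i$ outside $S$ have counting function $\preceq0$.

\textup{(ii)} If a matrix has $q$ columns and entries in $\cA_w$, its kernel in $\cM^q$ is spanned by vectors with entries in $\cA_{(q-1)w}$.
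\end{lemma}

\begin{proof}
On $|z|=r$ we have $\log^+\max|a_l|\le wA\sum_i\big|\log|\bu^{\lambda_i}|\big|$, up to terms whose mean is $\preceq0$. At $z\in S$ the $a_l$ have poles of order at most $w(1+A\sum_i|\ord_z\bu^{\lambda_i}|)$, and elsewhere they have none, apart from the poles of finitely many elements of $\widetilde K$. Now (i) follows from \eqref{height} and the first main theorem. Part (ii) is Cramer's rule.
\end{proof}

\subsection{Derivatives of a subspace}
We differentiate vectors of $\cM^q$ coordinatewise, and take orthogonal complements for the standard bilinear pairing. For an $\cM$-subspace $I$, let $I^{[k]}$ be the span of the derivatives of order at most $k$ of its elements. It suffices to differentiate a spanning set, and $I^{[k]}=I^{[q]}$ for $k\ge q$.

\begin{lemma}\label{osc}
Let $I\subset\cM^q$ be a subspace and let $k,\kappa$ be positive integers. Put
\[
J=\sum_{j=1}^k\big((I^{[j]})^\perp\big)^{[\kappa j]}.
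\]
Then $\dim J\le(\kappa+1)\codim I^{[1]}$. Every $P\in J^\perp$ satisfies $P^{(i)}\in I^{[j]}$ for $1\le j\le k$ and $0\le i\le\kappa j$.
\end{lemma}

\begin{proof}
For a subspace $U$, differentiation induces an $\cM$-linear map $U\to\cM^q/U$, of rank $\theta(U)=\dim U^{[1]}/U$. It also induces a surjection $U^{[1]}/U\to U^{[2]}/U^{[1]}$, so $\theta(U^{[1]})\le\theta(U)$. For $v\in U$ and $y\in U^\perp$ we have $\langle v',y\rangle=-\langle v,y'\rangle$. Thus the maps attached to $U$ and $U^\perp$ are transposes up to sign, and $\theta(U^\perp)=\theta(U)$.

Put $J_j=(I^{[j]})^\perp$, $E_0=J_1$ and $E_j=E_{j-1}+J_j^{[\kappa j]}$, so that $E_k=J$. The spaces $J_j$ decrease with $j$, so $E_{j-1}\supset J_j^{[\kappa(j-1)]}$. Therefore
\[
\dim E_j/E_{j-1}\le\dim J_j^{[\kappa j]}/J_j^{[\kappa(j-1)]}\le\kappa\,\theta(J_j)=\kappa\dim I^{[j+1]}/I^{[j]}.
\]
The right sides add up to at most $\kappa\codim I^{[1]}$, and $\dim E_0=\codim I^{[1]}$. This proves the first claim.

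Let $P\in J^\perp$ and $y\in J_j$. Then $\langle P,y^{(l)}\rangle=0$ for $l\le\kappa j$. Differentiation and induction on $i$ give $\langle P^{(i)},y^{(l)}\rangle=0$ for $i+l\le\kappa j$. Taking $l=0$ proves the second claim.
\end{proof}

\subsection{Two algebraic lemmas}
Let $M$ be a lattice of rank at most $n$, and let $\cM[M]$ be the ring of Laurent polynomials $\sum_{\mu\in M}p_\mu y^\mu$. For a lattice polytope $Q$, let $V_k\subset\cM[M]$ be the span of the $y^\mu$ with $\mu\in kQ$.

\begin{lemma}\label{hilbert}
Let $P_1,P_2\in\cM[M]$ be coprime, both with Newton polytope $Q$, and let $t\ge2$. Then $P_1V_{t-1}+P_2V_{t-1}$ has codimension at most $\frac{n(n-1)}{t(t-1)}\dim V_t$ in $V_t$.
\end{lemma}

\begin{proof}
By coprimality, the relations between $P_1$ and $P_2$ are the pairs $(EP_2,-EP_1)$. Newton polytopes add under multiplication, so such a pair lies in $V_{t-1}^2$ exactly when $E\in V_{t-2}$. The codimension is therefore $\phi(t)-2\phi(t-1)+\phi(t-2)$, where $\phi(k)=\dim V_k$.

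Let $m=\dim Q$. By Stanley's nonnegativity theorem \cite{Sta}, there are $h_i\ge0$ with $\phi(k)=\sum_{i=0}^mh_i\binom{k+m-i}m$ for all $k\ge0$. If $m\le1$, the codimension is zero. Otherwise it equals $\sum_ih_i\binom{t+m-i-2}{m-2}$. We conclude from $i\le m\le n$ and
\[
\binom{t+m-i-2}{m-2}=\frac{m(m-1)}{(t+m-i)(t+m-i-1)}\binom{t+m-i}m.\qedhere
\]
\end{proof}

The next lemma is well known.

\begin{lemma}\label{ram}
Let $\pi$ be a dominant morphism between smooth varieties of the same dimension, in characteristic zero. Let $\Gamma$ be a prime divisor on which the Jacobian of $\pi$ vanishes. If $\pi(\Gamma)$ is dense in a hypersurface with reduced equation $E$, then $\ord_\Gamma\pi^*E\ge2$.
\end{lemma}

\begin{proof}
At a general geometric point of $\Gamma$, the map $d\pi$ is injective on the tangent space of $\Gamma$. If the order were $1$, that tangent space would be $\ker d(\pi^*E)$, which contains $\ker d\pi$. Then $d\pi$ would be injective, a contradiction.
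\end{proof}

\section{Proof of Theorem \ref{abc}}

Throughout this section, $|\cdot|$ denotes the maximum norm on $\mathbb R^n$, and $Q_0\subset[0,b]^n$ is the Newton polytope of $G$. We put
\[
t=n^2s,\qquad\kappa=ts,\qquad A=L^n,
\]
so that $L=2^ntb$. Note that
\begin{equation}\label{room}
t(t-1)-(\kappa+1)n(n-1)=n^2(ns^2-s-1)+n>0.
\end{equation}

\subsection{The exceptional polynomial}
A \emph{chain} is a sequence of linearly independent vectors $\lambda_1,\dots,\lambda_\rho\in\ZZ^n$, with $0\le\rho\le n$, such that $|\lambda_i|\le2^{i-1}tb$. To a chain we attach the lattices
\[
\Lambda=\ZZ^n\cap\textstyle\sum_i\mathbb R\lambda_i,\qquad M=\ZZ^n/\Lambda,
\]
and the objects $\Pi$ and $\Theta$ of \eqref{Theta}. We write $\bar\bi$ for the class of $\bi$ in $M$, and $Q$ for the image of $Q_0$ in $M\otimes\mathbb R$.

We have $|\lambda_i|\le2^{i-1-n}L$ and $\rho!\le2^{\rho(\rho-1)/2}$. So the $\rho\times\rho$ minors of the matrix with rows $\lambda_i$ have absolute value at most $A$, even after one row is replaced by a vector of norm at most $L$. Cramer's rule now gives
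\begin{equation}\label{inPi}
\lambda\in\Lambda,\ |\lambda|\le L\quad\Longrightarrow\quad\lambda\in\Pi.
\end{equation}
It also shows that $\Lambda^\perp\otimes\mathbb Q$ has a basis of integer vectors of norm at most $A$.

\begin{lemma}\label{exceptional}
There is a nonzero multiple $H\in K[\bx]$ of $G$, of degree at most $L^{5n^2}$, with the following property. For every chain with $\rho<n$ and every $\bu\in(\cM^*)^n$ with $H(\bu)\not\equiv0$, the Laurent polynomial
\[
G_\Lambda=\sum_{\bi}a_{\bi}\bu^{\bi}y^{\bar\bi}\in\cM[M]
\]
is squarefree, and its coefficient at $y^{\bar\bi}$ is nonzero whenever $a_{\bi}\ne0$. In particular its Newton polytope is $Q$.
\end{lemma}

\begin{proof}
Fix $\Lambda$. There are fewer than $(2b+1)^n\le A$ differences of exponents of $G$ outside $\Lambda$, and each is a nonzero linear form on $\Lambda^\perp$. So some combination $\ell$ of the above basis of $\Lambda^\perp\otimes\mathbb Q$, with coefficients in $\{0,\dots,A-1\}$, is annihilated by none of them. Then $|\ell|\le nA^2$, and the induced map $\ell:M\to\ZZ$ is injective on the classes of the exponents of $G$.

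Write $G(x_1\zeta^{\ell_1},\dots,x_n\zeta^{\ell_n})=\zeta^m\Gamma(\bx,\zeta)$, where $\Gamma\in K[\bx][\zeta]$ is not divisible by $\zeta$. This substitution is an automorphism of $K[\bx^{\pm1},\zeta^{\pm1}]$, so $\Gamma$ is squarefree in $K(\bx)[\zeta]$. Let $H_\Lambda\ne0$ be the product of the nonzero coefficients of $\Gamma$ and its discriminant in $\zeta$. The discriminant is taken to be $1$ if $\deg_\zeta\Gamma\le1$. Since $\deg_\zeta\Gamma\le n^2bA^2$, we have
\[
\deg H_\Lambda\le nb(A+2n^2bA^2)\le L^{2n+2}.
\]

Suppose that $H_\Lambda(\bu)\not\equiv0$. The homomorphism $y^\mu\mapsto\zeta^{\ell(\mu)}$ sends $G_\Lambda$ to $\zeta^m\Gamma(\bu,\zeta)$ without merging terms. This gives the claim about the coefficients. Let $R$ be a factor of $G_\Lambda$ that is not a monomial. The form $\ell$ attains its maximum and its minimum on $Q$ at single vertices. Hence it does so on the Newton polytope of $R$, which is a Minkowski summand of $Q$. These two vertices of the summand are distinct, so the image of $R$ is not a monomial. As $\Gamma(\bu,\zeta)$ is squarefree, $R^2$ does not divide $G_\Lambda$.

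Finally, let $H=G\prod_\Lambda H_\Lambda$. There are at most $(L+1)^{n(n-1)}\le L^{2n(n-1)}$ lattices $\Lambda$. Thus $\deg H\le nb+L^{2n^2+2}\le L^{5n^2}$.
\end{proof}

\subsection{The main estimate}
From now on $\bu$ is as in Theorem~\ref{abc}, and $g=G(\bu)\not\equiv0$.

\begin{proposition}\label{dichotomy}
For every chain with $\rho<n$, one of the following holds.
\begin{enumerate}
\item[(a)] The chain can be extended by a vector $\lambda_{\rho+1}$ with $T_{\bu^{\lambda_{\rho+1}}}\preceq A^4\Theta$.
\item[(b)] $(1-\frac1s)T_{G,\bu}\preceq N^{(1)}_g(0,r)+3A^4\Theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Omega=\sum_i[0,1]\lambda_i$. Each $\mu\in tQ\cap M$ has a lift $\sigma(\mu)\in\ZZ^n\cap(tQ_0+\Omega)$. Each $\nu\in(t-1)Q\cap M$ has a lift $\tau(\nu)\in\ZZ^n\cap((t-1)Q_0+\Omega)$. Fix such lifts. The set $tQ_0+\Omega$ lies in a cube of side $2^\rho tb\le L/2$, so
\[
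q:=\dim V_t\le A.
\]
We identify $V_t$ with $\cM^q$ by means of the monomials $y^\mu$.

We say that $P=\sum p_\mu y^\mu\in V_t$ has \emph{weight} $w$ if $p_\mu\in\bu^{\sigma(\mu)}\cA_w$ for all $\mu$. It has \emph{dual weight} $w$ if $p_\mu\in\bu^{-\sigma(\mu)}\cA_w$ for all $\mu$. By \eqref{weights}, differentiation raises either weight by at most one. The \emph{value} of $P$ is $P(1)=\sum p_\mu$. Taking the value commutes with differentiation. By \eqref{inPi}, the vectors
\[
v_\nu=\bu^{\tau(\nu)}y^\nu G_\Lambda\qquad(\nu\in(t-1)Q\cap M)
\]
have weight $1$. Their values are $\bu^{\tau(\nu)}g$, and they span $I:=G_\Lambda V_{t-1}$.

\smallskip
\textbf{Step 1: a linear relation gives (a).}
Suppose that a nonzero $P$ of weight $A^3-A$ has value zero. Among its nonzero coefficients choose a minimal family $p_{\mu_1},\dots,p_{\mu_k}$ that is linearly dependent over $\CC$. Then $k\ge2$ and $\sum c_lp_{\mu_l}=0$ with all $c_l\in\CC^*$. By the Wronskian criterion, the matrix
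\[
\big(c_l\,p_{\mu_l}^{(j)}\,\bu^{-\sigma(\mu_l)}\big)_{0\le j\le k-2,\ 1\le l\le k}
\]
has rank $k-1$. Its entries lie in $\cA_{A^3}$, and its kernel is spanned by $(\bu^{\sigma(\mu_l)})_l$. Put $\lambda_{\rho+1}=\sigma(\mu_1)-\sigma(\mu_2)$. Lemma~\ref{calc} gives $T_{\bu^{\lambda_{\rho+1}}}\preceq A^4\Theta$. Also $\lambda_{\rho+1}\notin\Lambda$ and $|\lambda_{\rho+1}|\le2^\rho tb$, so (a) holds.

We may therefore assume that
\begin{equation}\label{nonzero}
P(1)\not\equiv0\quad\text{for every nonzero $P\in V_t$ of weight $A^3-A$.}
\end{equation}
Multiplying the coefficients of some $v_\nu$ by constants, we see in particular that the nonzero coefficients of $G_\Lambda$ are linearly independent over $\CC$.

\smallskip
\textbf{Step 2: truncation at level $A$.}
Let $N_k^*$ be the counting function of the zeros of $g$ outside $S$, truncated at level $k$. Fix $\nu$ and put $g_1=\bu^{\tau(\nu)}g$. Let $p_{\mu_1},\dots,p_{\mu_k}$ be the nonzero coefficients of $v_\nu$, so that $k\le A$. Regard the identities
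\[
g_1^{(j)}=\sum_{l=1}^k\big(p_{\mu_l}^{(j)}\bu^{-\sigma(\mu_l)}\big)\bu^{\sigma(\mu_l)}\qquad(0\le j<k)
\]
as a linear system for the $\bu^{\sigma(\mu_l)}$. Its matrix has entries in $\cA_A$, and its determinant $\Delta$ is nonzero by the Wronskian criterion.

Let $a_{\bi}\ne0$. By Lemma~\ref{exceptional} and \eqref{inPi}, we have $\tau(\nu)+\bi-\sigma(\mu_l)\in\Pi$ for some $l$. So Cramer's rule expresses $\Delta\bu^{\bi}/g$ as a linear combination of the $g_1^{(j)}/g_1$ with coefficients in $\cA_{A^2}$. These logarithmic derivatives have proximity functions $\preceq0$ and poles of order less than $A$. At a zero of $g$ outside $S$, their pole order is also at most the order of that zero. The poles of $g$ outside $S$ have counting function $\preceq0$. Hence \eqref{linear} and Lemma~\ref{calc} give
\begin{equation}\label{levelA}
T_{G,\bu}\preceq A^2\Theta+AN_S+N_A^*\le N_A^*+2A^2\Theta.
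\end{equation}

\smallskip
\textbf{Step 3: the codimension of $I^{[1]}$.}
We claim that $G_\Lambda$ and its coefficientwise derivative $G_\Lambda'$ are coprime. Suppose that $R$ is a common irreducible factor, normalized so that one coefficient is $1$. Since $G_\Lambda$ is squarefree, $R$ divides $R'$. Comparing Newton polytopes gives $R'=cR$ with $c\in\cM$, and the normalized coefficient gives $c=0$. So $R$ has constant coefficients. It is not a monomial, so it vanishes at a point of $\operatorname{Hom}(M,\CC^*)$. Evaluating $G_\Lambda$ there gives a nontrivial $\CC$-linear relation between its coefficients. This contradicts the end of Step 1.

For all but finitely many $c\in\CC$, the polynomial $G_\Lambda'+cG_\Lambda$ has Newton polytope $Q$. Moreover $I^{[1]}=G_\Lambda V_{t-1}+(G_\Lambda'+cG_\Lambda)V_{t-1}$. By Lemma~\ref{hilbert} and \eqref{room},
\begin{equation}\label{small}
(\kappa+1)\codim I^{[1]}<q.
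\end{equation}

\smallskip
\textbf{Step 4: the auxiliary function.}
Apply Lemma~\ref{osc} with $k=A-1$. For $j\le A-1$, the space $I^{[j]}$ is spanned by the $v_\nu^{(i)}$ with $i\le j$, which have weight $A$. By Lemma~\ref{calc}(ii), its orthogonal complement is spanned by vectors of dual weight $A^2-A$. At most $q$ differentiations of these are needed, so $J$ is spanned by vectors of dual weight $A^2$. By \eqref{small} and Lemma~\ref{calc}(ii), there is a nonzero $P\in J^\perp$ of weight $(A-1)A^2$.

Put $p=P(1)$, which is nonzero by \eqref{nonzero}. Let $N_p^*$ count its zeros outside $S$, with multiplicity. Since $\sigma(\mu)\in tQ_0+\Omega$, formula \eqref{height} gives
\[
h\big((\bu^{\sigma(\mu)})_\mu\big)\le tT_{G,\bu}+\Theta+O(1).
\]
Apply \eqref{linear} and the first main theorem to $p/\bu^{\sigma(\mu_0)}$, for any $\mu_0$. We obtain
\begin{equation}\label{upper}
N_p^*\preceq tT_{G,\bu}+A^3\Theta.
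\end{equation}

For $1\le j\le A-1$, choose a basis of $I^{[j]}$ among the $v_\nu^{(i)}$ with $i\le j$. Divide the $\mu$-th coordinates by $\bu^{\sigma(\mu)}$, and let $\Delta_j\in\cA_{A^2}$ be a nonzero maximal minor of the resulting matrix. Call a point $z\notin S$ \emph{good} if all coefficients of $P$ and of the $v_\nu$ are holomorphic at $z$ and no $\Delta_j$ vanishes at $z$. By Lemma~\ref{calc}(i), the other points outside $S$ have counting function $\preceq A^3\Theta$.

Let $z$ be good with $\ord_zg\ge2$, and put $j=\min(\ord_zg,A)-1$. The values of the chosen basis vectors of $I^{[j]}$ are derivatives of order at most $j$ of the functions $\bu^{\tau(\nu)}g$. So they vanish at $z$. For $i\le\kappa j$, Lemma~\ref{osc} shows that $P^{(i)}$ is a linear combination of these basis vectors. The coefficients are holomorphic at $z$, because $\Delta_j(z)\ne0$. Hence $p^{(i)}(z)=0$ for $i\le\kappa j$, and
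\[
\ord_zp\ge\kappa\big(\min(\ord_zg,A)-1\big).
\]
Every other point has multiplicity at most $A$ in $N_A^*$. Using \eqref{upper} and $t/\kappa=1/s$, we get
\[
N_A^*-N_1^*\preceq\frac1\kappa N_p^*+A^4\Theta\preceq\frac1sT_{G,\bu}+2A^4\Theta.
\]
Together with \eqref{levelA}, this gives (b).
\end{proof}

\subsection{End of the proof}
Start with the empty chain, for which $\Theta=N_S$, and extend it as long as alternative (a) holds. By \eqref{Theta}, each extension multiplies the bound for $\Theta$ by at most $1+2A^5\le3A^5$. So $\Theta\preceq(3A^5)^\rho N_S$ after $\rho$ extensions.

If the process stops at some $\rho<n$, then (b) gives
\[
\Big(1-\frac1s\Big)T_{G,\bu}\preceq N_g^{(1)}(0,r)+(3A^5)^nN_S.
\]
If it reaches $\rho=n$, then all differences of exponents of $G$ lie in $\Pi$, by \eqref{inPi}. In that case $T_{G,\bu}\preceq\Theta$ by Lemma~\ref{calc}(i), and the same inequality holds. Since $(3A^5)^n\le A^{6n}=L^{6n^2}$, Theorem~\ref{abc} follows.\qed

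\section{Proof of Theorem \ref{main}}

Put $e=\sum_i(d_i-1)\ge1$ and $W=\det(\partial F_i/\partial x_j)$. Specialize at $z_0$, and let $\bx\neq0$ be a common zero of the $F_i$ with $i\ne j$. Their gradients at $\bx$ are independent. By Euler's identity they annihilate $\bx$, while the gradient of $F_j$ does not. So $W(\bx)\ne0$, and $W$ is a nonzero form of degree $e$.

A resultant that is nonzero at $z_0$ is nonzero in $K$. Therefore, in $\PP^n(\overline K)$, the $F_i$ have no common zero, and for each $j$
\begin{equation}\label{vertices}
W\ \text{and the $F_i$ with $i\ne j$ have no common zero.}
\end{equation}

It follows that $\Phi=(F_0,F_1^{d_0},\dots,F_n^{d_0}):\mathbb A^{n+1}\to\mathbb A^{n+1}$ is finite, of degree $d_0\prod_{i\ge1}d_0d_i$. Its Jacobian is a multiple of $W$. Let $R$ be an irreducible factor of $W$ over $K$, and let $E\in K[y_0,\dots,y_n]$ be the irreducible equation of $\Phi([R=0])$. Then $E$ is weighted homogeneous for the weights $1,d_1,\dots,d_n$. So $E\circ\Phi$ is a form, say of degree $\delta$. Since $E$ divides the norm of $R$,
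\begin{equation}\label{delta}
\delta\le e\,d_0\prod_{i\ge1}d_0d_i\le e\,d^{2n+1}.
\end{equation}
By Lemma~\ref{ram}, $R^2$ divides $E\circ\Phi$. By \eqref{vertices}, $E$ vanishes identically on no coordinate axis, so it contains a pure power of each $y_j$.

Put $G=E(1,x_1,\dots,x_n)$. This polynomial is irreducible. Its degree in $x_j$ is $\delta/(d_0d_j)$, which by \eqref{delta} is at most $b:=e\,d^{2n-1}$. We apply Theorem~\ref{abc} with $s=2e\,d^{2n+1}\ge2\delta$. Since $e\le(n+1)d$ and $n(n+1)\le2^{n+1}$,
\[
L=2^{n+1}n^2e^2d^{4n}\le2^{3n+3}d^{4n+2}\le d^{7n+5}\le d^{10n-1}.
\]
With $H$ as in that theorem, define
\[
B=F_0\cdots F_n\cdot F_0^{\,d\deg H}\,H\big(F_1^{d_0}/F_0^{d_1},\dots,F_n^{d_0}/F_0^{d_n}\big).
\]
This form is nonzero, because the $F_i$ are algebraically independent. Its degree is at most $(n+1)d+d^2L^{5n^2}\le C$.

Let $\bff$ be as in the theorem, in a reduced representation, and put $u_i=F_i(\bff)^{d_0}/F_0(\bff)^{d_i}$. Then $H(\bu)\not\equiv0$. Up to a common factor, the monomials of $G$ at $\bu$ include all the functions $F_j(\bff)^{\delta/d_j}$. By the Nullstellensatz, a power of each $x_k$ lies in the ideal of $K[x_0,\dots,x_n]$ generated by the $F_j^{\delta/d_j}$. So \eqref{height} gives
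\[
T_{G,\bu}(r)\ge\delta\,T_{\bff}(r)-o(T_{\bff}(r)).
\]
We also have $T_{G,\bu}\le nb\,T_{\bu}+O(1)$ and $T_{\bu}=O(T_{\bff})$. Hence $\bu$ is nonconstant and $K_{\bu}=K_{\bff}$.

Now $G(\bu)=(E\circ\Phi)(\bff)/F_0(\bff)^{\delta/d_0}$. The form $U=(E\circ\Phi)/R$ has degree at most $\delta-1$ and is still divisible by $R$. Away from the poles of finitely many elements of $K$, every zero of $G(\bu)$ is therefore a zero of $U(\bff)$. By the first main theorem,
\[
N^{(1)}_{G(\bu)}(0,r)\preceq(\delta-1)T_{\bff}.
\]
Theorem~\ref{abc} now yields $(\delta-\frac12)T_{\bff}\preceq(\delta-1)T_{\bff}+L^{6n^2}N_S$. Since $N_S\preceq\sum_iN^{(1)}_{\bff}(D_i,r)$ and $2dL^{6n^2}\le C$, we obtain \eqref{smt}. Dividing by $T_{\bff}$ and taking upper limits gives $\sum_i(1-\delta^{(1)}_{\bff}(D_i))\ge1/C$.\qed

\section{Proof of Theorem \ref{general}}

(a) Let $n=\dim X\ge1$. Curves not contained in a fixed proper closed set lift to any given birational model. So we may assume that $X$ is smooth, $D$ is reduced with simple normal crossings, and $K_X+D$ is big. Keeping $n$ algebraically independent coordinates of $\pi$, we may also assume that $\pi:U=X\setminus D\to\Gm^n$ is dominant. Let $\omega=\pi^*\bigwedge_i dx_i/x_i$.

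Choose a nonconstant squarefree $G\in\CC[\bx]$ with two properties. First, $\pi$ is finite and \'etale over $\Gm^n\setminus[G=0]$. Second, $\pi^*G$ vanishes to order at least $2$ along each component of the zero divisor of $\omega$ in $U$. If such a component dominates a hypersurface, Lemma~\ref{ram} gives the second property. Otherwise we include in $G$ two distinct irreducible factors that vanish on its image.

Let $Y$ be a smooth projective toric variety on which the monomials of $G$ span a linear system without base points. Let $E_Y$ be the member defined by $G$. After blowing up inside $D$, we may assume that $\pi$ extends to a morphism $X\to Y$. This does not change $U$, so $K_X+D$ remains big. Put $E=\pi^*E_Y$. The divisor $R=\operatorname{div}\omega+D$ is effective and big. Let $R_0$ be the reduced sum of its components that lie in $E$.

We claim that $R_0$ is big. Let $\Gamma$ be a component of $R$ not in $R_0$. By the first property of $G$, it maps into the boundary of $Y$. It does not dominate a boundary divisor, for then $\omega$ would have a nonzero residue along $\Gamma$. So $\pi(\Gamma)$ has codimension at least $2$. Let $X\to X'\to Y$ be the Stein factorization, and let $\phi$ be a rational function with poles only on $R$. On the normal variety $X'$, all polar divisors of $\phi$ lie over $E_Y$. Hence $\phi$ is regular on $X\setminus E$, and its poles lie on $R_0$. This proves the claim.

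Choose $s\ge2$ such that $R_0-\frac1sE$ is big, and apply Theorem~\ref{abc} to $\bu=\pi\circ f$. This is allowed for all nonconstant $f$ outside a fixed proper closed set. We have $T_{G,\bu}=T_{E,f}+O(1)$ and $S\subset f^{-1}(D)$. By the second property of $G$, the effective divisor $E-R_0$ has the same support as $E$ in $U$. Hence
\[
N^{(1)}_{G(\bu)}(0,r)\le T_{E-R_0,f}(r)+N_f^{(1)}(D,r)+O(1).
\]
It follows that
\[
T_{R_0-E/s,f}(r)\le_{\exc}(L^{6n^2}+1)N^{(1)}_f(D,r)+o(T_f(r)).
\]
By Kodaira's lemma, the left side is at least $cT_f(r)-O(1)$ for a fixed $c>0$, if $f$ lies outside a further proper closed set. This proves (a).

\smallskip
(b) We use Kawamata's structure theorem \cite[Theorem 27]{Kaw}. It says that a normal variety $V'$ with a finite morphism to a torus has a finite \'etale cover which is a fibre bundle, with fibre a torus of dimension $\dim V'-\bar\kappa(V')$.

Let $V\subset X$ be an irreducible closed set of positive dimension, not contained in $D\cup Z_0$. If $V\setminus D$ were not of log general type, Kawamata's theorem for its normalization would cover it by nonconstant images of $\Gm$. This would give $V\subset Z_0$. So (a) applies to $V$.

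If $X\not\subset D\cup Z_0$, apply (a) to $X$. Then apply it to each component of the exceptional set that has positive dimension and is not contained in $D\cup Z_0$, and so on. Dimensions drop, so only finitely many subvarieties occur. The largest of their constants works for every $f$.\qed

\section{Proof of Theorem \ref{uniform}}

As in \cite{HHMX}, we distinguish whether $f_{[1]}$ is dense. In the dense case we apply the theorem of Ru and Vojta on $X_1$, so no negatively twisted jet differential is needed.

Let $D_i=[F_i=0]$ have degree $d_i$. Put $e=\sum(d_i-1)$ and $d=\max d_i$, so that $d\le2e$. Let $\mathcal E=\Omega_{\PP^n}(\log D)$. On $X_1$, let $\xi$ be the class of $\mathcal O_{X_1}(1)$ and let $\eta$ be the pullback of the hyperplane class. We use three known results.

\begin{enumerate}
\item[(i)] (Ru--Vojta \cite{RV}.) Let $\mathcal L$ be a big line bundle on a complex projective variety, and let $E_i$ be effective Cartier divisors that intersect properly. For a Zariski dense entire curve $g$ and $\epsilon>0$,
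\[
\sum_i\beta(\mathcal L,E_i)\,m_g(E_i,r)\le_{\exc}(1+\epsilon)T_{\mathcal L,g}(r),
\]
where $\beta(\mathcal L,E)=\int_0^\infty\vol(\mathcal L-yE)\,dy/\vol(\mathcal L)$.
\item[(ii)] (The tautological inequality \cite{McQ,Voj}.) For algebraically nondegenerate $f$,
\[
T_{\xi,f_{[1]}}(r)\le_{\exc}N_f^{(1)}(D,r)+o(T_f(r)).
\]
\item[(iii)] (McQuillan \cite{McQ}, in the form \cite[Theorem 1.1]{HHMX}.) If $n=2$, $f$ is algebraically nondegenerate, and $f_{[1]}$ is not Zariski dense, then
\[
e\,T_f(r)\le_{\exc}N_f^{(1)}(D,r)+o(T_f(r)).
\]
\end{enumerate}

In the situation of (iii) we get $\sum(1-\delta_f(D_i))\ge e/d\ge\frac12$, which is better than (a). So we assume from now on that $f_{[1]}$ is dense.

Suppose that $\xi+x\eta$ is ample, with $x>0$ rational. Let $\gamma$ satisfy
\[
0<\gamma\le\frac{\int_{-\infty}^x\vol(\xi+y\eta)\,dy}{\vol(\xi+x\eta)}.
\]
The pullbacks of the $D_i$ to $X_1$ intersect properly and have classes $d_i\eta$. By (i) and (ii),
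\[
\gamma\sum_i\frac{m_f(D_i,r)}{d_i}\le_{\exc}(x+\epsilon)T_f(r)+d\sum_i\frac{N_f(D_i,r)}{d_i}
\]
for every $\epsilon>0$. The first main theorem then gives
\begin{equation}\label{gap}
\sum_{i=0}^n(1-\delta_f(D_i))\ge\frac{(n+1)\gamma-x}{\gamma+d}.
\end{equation}

The bundle $\mathcal E(1)$ is globally generated. Indeed, consider a point where $F_i\ne0$, and let $l$ run over the linear forms. The sections $l\,\mathrm d\log(l^{d_i}/F_i)$ generate $\Omega_{\PP^n}(1)$ at that point, and the sections $l\,\mathrm d\log(F_j^{d_i}/F_i^{d_j})$ generate the residues. Hence $\xi+\eta$ is nef, and $\xi+x\eta$ is ample for $x>1$.

\begin{proof}[Proof of \textup{(b)}]
Put $a=e+n=\deg\mathcal E(1)$ and $c_j=\eta^j(\xi+\eta)^{2n-1-j}\ge0$. Then $c_j=0$ for $j>n$, $c_n=1$ and $c_{n-1}=a$. The Khovanskii--Teissier inequalities \cite[\S1.6]{Laz} give $c_{n-i}\le a^i$. For $y\ge0$ let
\[
P(y)=\vol(\xi+(1+y)\eta)=\sum_{j=0}^n\binom{2n-1}jc_jy^j.
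\]
The largest binomial coefficient here is $m=\binom{2n-1}n=\binom{2n-1}{n-1}$. So for $y>a$ we have
\[
P(y)\le\frac{my^n}{1-a/y},\qquad(n+1)\int_0^yP-yP(y)\ge\frac{may^n}n.
\]
In the second inequality we kept only the term $j=n-1$; the others are nonnegative. Take $y=2a^2/e$ and $x=y+1$. Then
\[
(n+1)\frac{\int_0^yP}{P(y)}\ge y+\frac an\Big(1-\frac ay\Big)=x+\frac e{2n}.
\]
We may thus choose $\gamma=(x+\frac e{2n})/(n+1)$. Since $a\le(n+1)e$, we have $\gamma\le(2n+3)e$. Now \eqref{gap} and $d\le2e$ give (b).
\end{proof}

\begin{proof}[Proof of \textup{(a)}]
Let $n=2$. The number $c_2(\mathcal E)$ is the Euler characteristic of $\PP^2\setminus D$, namely $3-\sum d_i(3-d_i)+\sum_{i<j}d_id_j$. Therefore
\[
\sigma:=\xi^3=e^2-c_2(\mathcal E)=\sum_{i<j}(d_i-1)(d_j-1)-e\ge-e^2.
\]
The two forms $\mathrm d\log(F_i^{d_0}/F_0^{d_i})$ generate $\mathcal E$ at the generic point. So Serre duality gives $H^2(\PP^2,(S^m\mathcal E)(k))=0$ for $m,k\ge0$. By the Riemann--Roch theorem,
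\[
\vol(\xi+y\eta)\ge(\xi+y\eta)^3=\sigma+3ey+3y^2\qquad(y\ge0),
\]
with equality for $y\ge1$. Thus, for $x>1$, any positive
\[
\gamma\le\frac{\sigma x+\frac32ex^2+x^3}{\sigma+3ex+3x^2}
\]
is admissible. The right side increases with $\sigma$.

For $x=5e$, the bound $\sigma\ge-e^2$ allows $\gamma=\frac{315}{178}e$. The right side of \eqref{gap} is then at least $\frac{55}{315+356}=\frac5{61}$. For three conics we have $e=3$, $\sigma=0$ and $d=2$. Taking $x=4$ and $\gamma=\frac{34}{21}$ in \eqref{gap} gives $\frac9{38}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} D. Brotbek and Y. Deng, \emph{Kobayashi hyperbolicity of the complements of general hypersurfaces of high degree}, Geom. Funct. Anal. \textbf{29} (2019).

\bibitem{CDY} B. Cadorel, Y. Deng and K. Yamanoi, \emph{Hyperbolicity and fundamental groups of complex quasi-projective varieties (I): Maximal quasi-Albanese dimension by Nevanlinna theory}, arXiv:2511.04405.

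\bibitem{CHSX} Z. Chen, D. T. Huynh, R. Sun and S.-Y. Xie, \emph{Entire holomorphic curves into $\PP^n(\CC)$ intersecting $n+1$ general hypersurfaces}, arXiv preprint, 2023.

\bibitem{CZ} P. Corvaja and U. Zannier, \emph{Some cases of Vojta's conjecture on integral points over function fields}, J. Algebraic Geom. \textbf{17} (2008), 295--333.

\bibitem{GNSW} J. Guo, K. D. Nguyen, C.-L. Sun and J. T.-Y. Wang, \emph{Vojta's abc conjecture for algebraic tori and applications over function fields}, Adv. Math. (2025).

\bibitem{GSW} J. Guo, C.-L. Sun and J. T.-Y. Wang, \emph{A truncated second main theorem for algebraic tori with moving targets and applications}, arXiv:2103.16087.

\bibitem{HHMX} L. Hou, D. T. Huynh, J. Merker and S.-Y. Xie, \emph{A second main theorem for entire curves intersecting three conics}, arXiv:2512.03948.

\bibitem{HVX} D. T. Huynh, D.-V. Vu and S.-Y. Xie, \emph{Entire holomorphic curves into projective spaces intersecting a generic hypersurface of high degree}, Ann. Inst. Fourier \textbf{69} (2019).

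\bibitem{Kaw} Y. Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. \textbf{43} (1981), 253--276.

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{Lev} A. Levin, \emph{Greatest common divisors and Vojta's conjecture for blowups of algebraic tori}, Invent. Math. \textbf{215} (2019), 493--533.

\bibitem{LW} A. Levin and J. T.-Y. Wang, \emph{Greatest common divisors of analytic functions and Nevanlinna theory on algebraic tori}, J. Reine Angew. Math. \textbf{767} (2020), 77--107.

\bibitem{McQ} M. McQuillan, \emph{Diophantine approximations and foliations}, Publ. Math. IH\'ES \textbf{87} (1998), 121--174.

\bibitem{NWY07} J. Noguchi, J. Winkelmann and K. Yamanoi, \emph{Degeneracy of holomorphic curves into algebraic varieties}, J. Math. Pures Appl. \textbf{88} (2007), 293--306.

\bibitem{NWY08} J. Noguchi, J. Winkelmann and K. Yamanoi, \emph{The second main theorem for holomorphic curves into semi-abelian varieties II}, Forum Math. \textbf{20} (2008), 469--503.

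\bibitem{Ru04} M. Ru, \emph{A defect relation for holomorphic curves intersecting hypersurfaces}, Amer. J. Math. \textbf{126} (2004), 215--226.

\bibitem{RV} M. Ru and P. Vojta, \emph{A birational Nevanlinna constant and its consequences}, Amer. J. Math. \textbf{142} (2020), 957--991.

\bibitem{RW1} M. Ru and J. T.-Y. Wang, \emph{Defect relation of $n+1$ components through the GCD method}, arXiv preprint, October 2024.

\bibitem{RW2} M. Ru and J. T.-Y. Wang, \emph{Vojta's abc conjecture for entire curves in toric varieties highly ramified over the boundary}, arXiv:2410.19395.

\bibitem{RW3} M. Ru and J. T.-Y. Wang, \emph{Campana's orbifold conjecture for numerically equivalent divisors}, arXiv:2506.00873.

\bibitem{Sta} R. P. Stanley, \emph{Decompositions of rational convex polytopes}, Ann. Discrete Math. \textbf{6} (1980), 333--342.

\bibitem{Voj} P. Vojta, \emph{Diophantine approximation and Nevanlinna theory}, in: Arithmetic geometry, Lecture Notes in Math. 2009, Springer, 2011, 111--224.

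\bibitem{Yam} K. Yamanoi, \emph{Holomorphic curves in abelian varieties and intersections with higher codimensional subvarieties}, Forum Math. \textbf{16} (2004), 749--788.

\end{thebibliography}

\end{document}
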